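\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Locking the Band Occupation of Degenerate Fermi Gases in the 2D-3D Crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The fraction of atoms in the lowest lattice band locates a Fermi gas in the 2D-3D crossover. It has
been tuned from unity to 50\% by heating or removing atoms, but in harmonic and box traps it drifts
with both atom number and temperature. In this letter, we show theoretically that the shape of the
in-plane potential can lock it to any value between zero and one. For an ideal gas in the
Thomas-Fermi description, we construct traps of finite depth in which the zero-temperature fraction
is exactly constant over a prescribed range of atom numbers. For equally spaced bands, their depth
is the smallest possible. We bound the thermal correction explicitly, and prove that the quantized
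in-plane motion of $N$ atoms adds an error of at most order $(\ln N)^{5/2}/N$. Within the local
density approximation, a related trap suppresses the dependence on atom number at any interaction
strength.
\end{abstract}

\maketitle

Fermi gases under tight confinement along one axis allow many-body physics to be followed from two
to three dimensions. Experiments have produced 2D gases~\cite{Martiyanov2010} and homogeneous
layers~\cite{Hueck2018}, and have studied the filling of axial levels~\cite{Dyke2011,Dyke2016},
pairing~\cite{Sommer2012,Cheng2016}, collective modes~\cite{Peppler2018} and
vortices~\cite{Mkrtchyan2026} on both sides of the crossover. A direct measure of the
dimensionality is the fraction $p_0$ of atoms in the lowest band. Gong \emph{et al.}~\cite{Gong2022}
tuned $p_0$ of a $^6$Li gas from unity to 80\% through the lattice depth, and from 80\% to 50\% by
loading a hotter gas. The second method costs degeneracy: for their typical parameters, a Boltzmann
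estimate puts $p_0=1/2$ at about three times the Fermi temperature. Excited bands can be filled
without heating by raising the ratio of the Fermi energy to the band
gap~\cite{Dyke2011,Cheng2016,Flatten2024,Mkrtchyan2026}, or by a nonequilibrium
transfer~\cite{Hachmann2021}. However, in the first case $p_0$ varies with atom loss and from one
lattice site to the next, and in the second it relaxes through collisions.

In this letter, we design traps in which $p_0$ takes any chosen value in equilibrium, down to zero
temperature, and stays there when the atom number changes. The scheme surrounds the cloud with
terraces, which receive added atoms in just the proportion that preserves the band occupation. The
work is theoretical, and all numbers are evaluated from the formulas below.

The closest earlier idea is the logarithmic thermostat of Campisi \emph{et al.}~\cite{Campisi2012}.
A classical particle in a logarithmic potential has an exponential density of states, so a system
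coupled to it acquires Boltzmann populations at any total energy. Ideal quantum gases in such a
potential were studied by Ferrari~\cite{Ferrari2023}. The thermostat is exact only for a bottomless
potential, and reducing the error of a regularized core requires exponentially large
traps~\cite{Melendez2012}. We borrow the exponential growth. What we add is an exact solution of
finite depth for the band occupation, its optimality, and error bounds for a degenerate gas.

We consider one site of a 1D lattice along $x$, with axial levels $0=E_0<E_1\le E_2\le\dots$, whose
number below $E$ grows without bound but at most polynomially. An additional potential $W(y,z)$,
with minimum zero, confines the atoms in the plane. Such potentials can be projected with a
micromirror device~\cite{Hueck2018,Zou2021}. Let $A(w)$ be the area of the region $W\le w$. It is
nondecreasing and right-continuous, and vanishes for $w<0$. Every such function is realized by a
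trap, namely $W(r)=\inf\{w:A(w)\ge\pi r^2\}$ with $r^2=y^2+z^2$.

We start with an ideal gas and, as in Ref.~\cite{Gong2022}, treat the in-plane motion in the
Thomas-Fermi approximation. Both restrictions are addressed later. The 2D density of states per area
is the constant $D=m/(2\pi\hbar^2)$, so the number of atoms per spin state in band $n$ is
\begin{equation}\label{eq:Nn}
N_n=D\int A(E-E_n)f(E)\,dE ,
\end{equation}
where $f$ is the occupation function. We write $N=\sum_nN_n$ and $p_0=N_0/N$. For a target $0<p<1$,
define
\begin{equation}\label{eq:h}
h(E)=A(E)-p\sum_{n\ge0}A(E-E_n)
\end{equation}
and $H(E)=\int_0^Eh(u)\,du$. Integration by parts gives
\begin{equation}\label{eq:mismatch}
N_0-pN=D\int H(E)\,[-df(E)] .
\end{equation}
At $T=0$ the right side is $DH(\mu)$, where $\mu$ is the Fermi energy measured from the trap bottom.

Our first result is the locking rule. \emph{Take any trap in which the zero-temperature occupation
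$p_0$ first falls to $p$ at $\mu=\mu_*$. Keep its area function for $w<\mu_*$, and continue it by}
\begin{equation}\label{eq:lock}
A(w)=\frac{p}{1-p}\sum_{n\ge1}A(w-E_n),\qquad w\ge\mu_* .
\end{equation}
\emph{This defines a trap with $p_0=p$ for every $\mu\ge\mu_*$. No other continuation has this
property.}

Equation~(\ref{eq:lock}) is a renewal equation of the kind used for population
growth~\cite{Feller}. Its right side involves only energies up to $w-E_1$, so it determines $A$
uniquely in steps of $E_1$. We must check that the solution is nondecreasing, since otherwise no
potential would produce it. We have $H>0$ on $(0,\mu_*)$ and $H(\mu_*)=0$, so the left limit of $h$
at $\mu_*$ cannot be positive. This means
\[
A(\mu_*^-)\le\frac{p}{1-p}\sum_{n\ge1}A\big((\mu_*-E_n)^-\big)\le A(\mu_*) .
\]
Hence $A$ does not decrease at the junction. Beyond the junction it is a sum of shifted copies of
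its earlier values, so it stays nondecreasing and right-continuous by induction. Finally,
$H(\mu)=0$ for all $\mu\ge\mu_*$ holds if and only if $h=0$ there, which is Eq.~(\ref{eq:lock}).
This proves the claim. The trap needs to be built only up to the highest occupied energy.

The best core is a box. For a box of area $A_0$ we have $H=A_0K$, where
\begin{equation}\label{eq:K}
K(E)=E_+-p\sum_{n\ge0}(E-E_n)_+
\end{equation}
and $E_+=\max(E,0)$. For $E>0$ this function is concave, starts with slope $1-p$, and eventually
has negative slope. It therefore has exactly one positive zero $\mu_p$, and every $p$ in $(0,1)$ can
be locked. If $M$ levels lie strictly below $\mu_p$, the left slope of $K$ there is $-\sigma$, with
$\sigma=pM-1>0$. The locking begins at the atom number
\begin{equation}\label{eq:Nstar}
N_*=DA_0\mu_p/p ,
\end{equation}
which can be chosen freely through $A_0$.

Our second result is that this design is optimal. \emph{At $T=0$, no trap reaches $p_0=p$ at a Fermi
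energy below $\mu_p$. For $E_n=n\Delta$ and any integer $q\ge1$, the trap with a box core holds
$p_0=p$ from $N_*$ to $(1-p)^{-q}N_*$ with a depth of}
\begin{equation}\label{eq:depth}
\mu_p+q\Delta .
\end{equation}
\emph{No shallower trap holds $p_0=p$ over a range of the same ratio.}

Indeed, any trap is a superposition of boxes, $H(\mu)=\int K(\mu-w)\,dA(w)$, and this is positive
for $0<\mu<\mu_p$. For equally spaced levels, Eq.~(\ref{eq:Nn}) gives
$N(\mu)=N_0(\mu)+N(\mu-\Delta)$. Thus $p_0=p$ is equivalent to
\begin{equation}\label{eq:geom}
N(\mu)=N(\mu-\Delta)/(1-p) .
\end{equation}
Applying this $q$ times shows that our trap attains Eq.~(\ref{eq:depth}). Now let any trap obey
Eq.~(\ref{eq:geom}) on $[\mu_1,\mu_2]$, with $\mu_2<\mu_1+q\Delta$. Let $l\le q$ be the least integer
with $\mu_2-l\Delta<\mu_1$. Then
\[
N(\mu_2)=\frac{N(\mu_2-l\Delta)}{(1-p)^{l}}<\frac{N(\mu_1)}{(1-p)^{q}} ,
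\]
so the range falls short. The full range requires $\mu_2\ge\mu_1+q\Delta\ge\mu_p+q\Delta$.

The traps are simple. For $E_n=n\Delta$ and $p=2/(M+1)$ with an integer $M\ge2$, we find
$\mu_p=M\Delta$, and Eq.~(\ref{eq:lock}) gives
\begin{equation}\label{eq:terraces}
A(w)=\frac{2MA_0}{M-1}\left(\frac{M+1}{M-1}\right)^{j}
\end{equation}
for $M+j\le w/\Delta<M+j+1$, $j=0,1,\dots$. For $p=1/2$, the enclosed area is $A_0$ up to $3\Delta$,
and steps to $3A_0$, $6A_0$ and $12A_0$ at $3\Delta$, $4\Delta$ and $5\Delta$.
Table~\ref{tab} compares this trap with the usual ones.

\begin{table}[htbp]
\caption{Lowest-band occupation at $T=0$ for $E_n=n\Delta$, from Eq.~(\ref{eq:Nn}). Each trap is set
to $p_0=1/2$ at $N=N_*$. The terraced trap has depth $6\Delta$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$N/N_*$ & 1 & 2 & 4 & 8\\ \hline
Harmonic, $A\propto w$ & 0.50 & 0.41 & 0.34 & 0.28\\
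Box, $A=A_0$ & 0.50 & 0.37 & 0.27 & 0.19\\
Terraced, Eq.~(\ref{eq:terraces}) & $1/2$ & $1/2$ & $1/2$ & $1/2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

We next include the temperature, again for general levels. Let $f$ be the Fermi-Dirac function at
chemical potential $\mu$. It may be cut off at a trap depth $U>\mu_p$, as in the usual model of
evaporation~\cite{Luiten1996}. Define the energy $\varepsilon$ as the unique solution of
\begin{equation}\label{eq:eps}
Z(\varepsilon)\equiv\sum_{n\ge0}e^{-E_n/\varepsilon}=1/p .
\end{equation}
For equally spaced levels, $\varepsilon=-\Delta/\ln(1-p)$. Our third result is the following bound.
\emph{For the locking trap with a box core and $\alpha=k_BT/\varepsilon<1$,}
\begin{equation}\label{eq:thermal}
0\le p_0-p\le\sigma p\,\frac{k_BT}{\mu_p}\,\frac{N_*}{N}\left(\frac{N_T}{N}\right)^{1/\alpha},
\end{equation}
\emph{where}
\begin{equation}\label{eq:NT}
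N_T=N_*\,\frac{\varepsilon}{\mu_p}\,e^{\mu_p/\varepsilon-1}\,\frac{\pi\alpha}{\sin\pi\alpha}.
\end{equation}

The reason is that $H$ vanishes above $\mu_p$, so only holes deep in the Fermi sea contribute to
Eq.~(\ref{eq:mismatch}). On $[0,\mu_p]$, concavity gives $0\le H(E)\le\sigma A_0(\mu_p-E)$, while
$-f'(E)\le e^{(E-\mu)/k_BT}/k_BT$. Therefore
\begin{equation}\label{eq:holes}
0\le N_0-pN\le\sigma DA_0k_BT\,e^{-(\mu-\mu_p)/k_BT}.
\end{equation}
To eliminate $\mu$, let $G(E)=\int_0^EA(u)\,du$. We claim that
$G(E)\le A_0\varepsilon\,e^{E/\varepsilon-1}$. For $E\le\mu_p$ this is the inequality
$t\le e^{t-1}$. For $E\ge\mu_p$, the condition $H=0$ says that $G$ obeys Eq.~(\ref{eq:lock}). By
Eq.~(\ref{eq:eps}), so does $e^{E/\varepsilon}$, and the claim follows by induction. Removing the
cutoff only increases $N$, so with the uncut $f$,
\begin{align*}
N&\le D\int\sum_nG(E-E_n)\,[-f'(E)]\,dE\\
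&\le\frac{DA_0\varepsilon}{p}\,e^{\mu/\varepsilon-1}\frac{\pi\alpha}{\sin\pi\alpha}
=N_T\,e^{(\mu-\mu_p)/\varepsilon}.
\end{align*}
Here we used $\int e^{\alpha t}e^t(1+e^t)^{-2}dt=\pi\alpha/\sin\pi\alpha$. Inserting this into
Eq.~(\ref{eq:holes}) and dividing by $N$ proves Eq.~(\ref{eq:thermal}).

For an uncut distribution at $T>0$, some residual is unavoidable in any trap with a finite bottom.
The quantity $N_0-pN$ is analytic in $\mu$. If it vanished on an interval, every term of its
fugacity expansion would vanish, giving
\[
\big[1-pZ(k_BT/q)\big]\int A(E)\,e^{-qE/k_BT}dE=0
\]
for all $q=1,2,\dots$. This is impossible, because the integral is positive and $Z$ is strictly
increasing.

Sharp terraces make it necessary to check the Thomas-Fermi approximation. With a box core, $A$ is a
step function. Call its jumps $a_j$ and their heights $w_j$, with $a_0=A_0=L_yL_z$ and $w_0=0$. We
place the terraces side by side along $y$ in a hard-walled strip of width $L_z$, so that terrace $j$
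has length $a_j/L_z$. Let $k(E)=\sqrt{2mE_+}/\hbar$. Our fourth result uses the exact quantum states
of this trap. \emph{For any nonincreasing $f$, the two sides of Eq.~(\ref{eq:mismatch}) differ by at
most $\int R(E)[-df(E)]$, where}
\begin{align}\label{eq:R}
R(E)={}&\frac{L_y}{\pi}\,p(M-1)\,k(E)\nonumber\\
&+\frac{L_z}{\pi}\sum_{j,n}c_n\,k(E-w_j-E_n),
\end{align}
\emph{with $c_0=1-p$ and $c_n=p$ for $n\ge1$. For equally spaced levels at $T=0$, in a fixed trap
that obeys Eq.~(\ref{eq:lock}) at all heights,}
\begin{equation}\label{eq:quantum}
|p_0-p|=O\big((\ln N)^{5/2}/N\big).
\end{equation}

To prove this, we separate the $z$ motion, whose levels are $e_l=(\pi\hbar l/L_z)^2/2m$, $l\ge1$.
For the $y$ motion we use Dirichlet-Neumann bracketing~\cite{ReedSimon}. Cutting the line at the
steps with Dirichlet conditions can only lower the number of states below $E$, and cutting it with
Neumann conditions can only raise it. A terrace of length $\ell$ and height $w_j\le E$ holds
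$\lfloor\ell k/\pi\rfloor$ states in the first case and one more in the second, where $k=k(E-w_j)$.
The exact count therefore differs from $\sum_ja_jk(E-w_j)/(\pi L_z)$ by at most one state per
accessible terrace. We now sum over $l$, noting that at most $L_zk(E)/\pi$ of the $e_l$ are at or
below $E$. The number of states of band $n$ up to energy $E$ becomes
\begin{equation}\label{eq:count}
\mathcal N_n(E)=\sum_ja_j\,\nu(E-w_j-E_n)+\delta_n ,
\end{equation}
where
\begin{align*}
\nu(E)&=\frac{1}{\pi L_z}\sum_{l\ge1}k(E-e_l),\\
|\delta_n|&\le\frac{L_z}{\pi}\sum_jk(E-w_j-E_n).
\end{align*}
In the combination $\mathcal N_0-p\sum_n\mathcal N_n$, the $\delta_n$ contribute at most the second
term of Eq.~(\ref{eq:R}). The rest equals $\int\nu(E-u)\,dh(u)$, and would be $DH(E)$ if $\nu(E)$
were replaced by $DE_+$. Comparing the decreasing sum over $l$ with its integral gives
\begin{equation}\label{eq:nu}
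0\le DE_+-\nu(E)\le k(E)/(\pi L_z).
\end{equation}
The locking rule confines $dh$ to $[0,\mu_p]$, however many terraces are filled. There $h$ has
downward jumps of total size $p(M-1)A_0$, and upward jumps of the same total size. The replacement
therefore costs at most the first term of Eq.~(\ref{eq:R}). Averaging over $-df$ proves the bound.

For equally spaced levels, all heights lie in $\Delta\mathbb N$ or $\mu_p+\Delta\mathbb N$, so
$R(E)=O(E^{5/2})$. Also, $A(w+\Delta)=A(w)/(1-p)$ for $w\ge\mu_p$. Fix any $E_c>e_1$. Then
Eq.~(\ref{eq:count}) gives $N\ge\nu(E_c)A(\mu-E_c)-O(\mu^{3/2})$, which grows as
$e^{\mu/\varepsilon}$. Hence $\mu=O(\ln N)$, and Eq.~(\ref{eq:quantum}) follows.

As an example, take $^6$Li in a harmonic axial well with $\Delta=k_B\cdot0.92$~$\mu$K, the spacing
of Ref.~\cite{Gong2022}, and choose $p=1/2$ and $L_y=L_z=20$~$\mu$m. The core and the three terraces
have lengths of 20, 40, 60 and 120~$\mu$m. At depth $6\Delta$ the plateau extends from
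$N_*=4.4\times10^3$ to $3.5\times10^4$ atoms per spin state. All lattice sites with atom numbers in
this range have the same occupation. For $k_BT\le\varepsilon/4=k_B\cdot0.33$~$\mu$K and
$N\ge1.6N_*$, Eq.~(\ref{eq:thermal}) gives
\[
0\le p_0-\tfrac12\le0.19\,(N_*/N)^5 ,
\]
which is below $0.006$ for $N\ge2N_*$. For the quantum correction at $T=0$ and $\mu=5\Delta$,
Eqs.~(\ref{eq:R}), (\ref{eq:count}) and (\ref{eq:nu}) give $R<250$ and $N>1.65\times10^4$. Thus
$|p_0-1/2|<0.016$ in the worst case.

The plateau also tolerates imperfections. If the actual potential differs from the design by at most
$u$, each $N_n$ in Eq.~(\ref{eq:Nn}) lies between its design values at $\mu-u$ and $\mu+u$. In the
example, $d\ln N/d\mu\le1/\Delta$ on the zero-temperature plateau. When both energies are on the
plateau, $p_0/(1-p_0)$ therefore changes by at most a factor $e^{2u/\Delta}$, and
$|p_0-1/2|\le u/(2\Delta)$. Anharmonicity of the lattice is handled by inserting the true $E_n$ into
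Eq.~(\ref{eq:lock}).

For a strongly interacting gas, a second design is available that needs no knowledge of the equation
of state. It is a logarithmic trap with a flat core,
\begin{equation}\label{eq:log}
W(r)=\varepsilon\ln\max\big(1,\pi r^2/A_0\big),\qquad\varepsilon>k_BT .
\end{equation}
We use the local density approximation in the plane, at fixed temperature and scattering length. Let
$\rho(\mu)$ be the areal density of the homogeneous layer. Let $\xi(\mu)$ be the areal density of
any other extensive quantity, such as the lowest-band density $\rho_0$, the contact or the entropy.
We assume that both are $O(\mu^s)$ for large $\mu$, and that both are $O(e^{\mu/k_BT})$ for
$\mu\to-\infty$ or, at $T=0$, vanish below a threshold. Define
\[
\hat\xi=\frac1\varepsilon\int_{-\infty}^{\infty}\xi(u)\,e^{-u/\varepsilon}du ,
\]
and likewise $\hat\rho$. Our last result is that \emph{the total $\Xi$ of this quantity in the trap
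obeys}
\begin{equation}\label{eq:int}
\Xi/N=\hat\xi/\hat\rho+O\big((\ln N)^s/N\big).
\end{equation}
Indeed, $A(w)=A_0e^{w/\varepsilon}$ for $w\ge0$, so $\Xi=\int\xi(\mu-w)\,dA(w)$ satisfies the
identity
\[
\frac{\Xi}{A_0}=e^{\mu/\varepsilon}\hat\xi
-\int_0^\infty\!\big[\xi(\mu+v)-\xi(\mu)\big]e^{-v/\varepsilon}\,\frac{dv}{\varepsilon}.
\]
The last term is $O(\mu^s)$. The same identity for $\rho$ gives $\mu=\varepsilon\ln N+O(1)$, and the
ratio of the two gives Eq.~(\ref{eq:int}).

The plateau value $\hat\rho_0/\hat\rho$ is the average of $\rho_0/\rho$ with weight
$\rho(u)e^{-u/\varepsilon}$, and it is continuous in $\varepsilon$. At $T=0$ this weight
concentrates at the threshold as $\varepsilon\to0$, and moves to infinite $u$ as
$\varepsilon\to\infty$. The single parameter $\varepsilon$ thus reaches every occupation strictly
between the low-density and high-density limits of $\rho_0/\rho$. These are one and zero for an
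ideal gas, while pairing reduces the former~\cite{Kestner2006,Dyke2016}.

For an ideal gas, direct integration gives
$\hat\rho=D\varepsilon Z(\varepsilon)\,\pi\alpha/\sin\pi\alpha$ and
$\hat\rho_0=\hat\rho/Z(\varepsilon)$, the Boltzmann law anticipated from Ref.~\cite{Campisi2012}.
The pressure $P$ satisfies $\partial_\mu P=\rho$, so $\hat P=\varepsilon\hat\rho$, and the entropy
density is $\partial_TP$. At large $N$ the entropy per atom is therefore
\begin{equation}\label{eq:entropy}
S/(Nk_B)=1/\alpha-\pi\cot\pi\alpha .
\end{equation}
It increases with $\alpha$ and does not involve the band energies. A reversible change of
$\varepsilon$ or of the lattice depth then sweeps $p_0$ through the whole crossover at constant
$k_BT/\varepsilon$.

These results have limits. They assume that collisions establish equilibrium among bands and
terraces, and we have not estimated the time this takes. The lattice must be uniform across the trap
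and must confine the occupied levels. The locked fraction refers to the whole cloud, as in band
mapping, and the local fraction varies across it. The exact locking at finite depth holds for the
ideal gas. With interactions, the plateau value depends on temperature and scattering length, and
must be calibrated.

In summary, we have shown that the lowest-band occupation of a Fermi gas can be set by trap geometry
to any value between zero and one, without heating. A terraced trap holds this value over a wide
range of atom numbers, with the least possible depth for equally spaced bands and with explicit
thermal and quantum error bounds. A logarithmic trap extends the insensitivity to atom number to
strong interactions. These traps would allow the dimensionality to be scanned separately from the
atom number and the degeneracy.

\end{document}
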